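\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sw}{sw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Two Clustered Layers, or One Sidon Set,\\ Make Counting 4-Cycles Subquadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting 4-cycles in a sparse graph is equivalent to computing the quartet distance between two phylogenetic trees [Dudek and Gawrychowski, STOC 2019]. The conjectured $m^{4/3}$ barrier for both problems comes from graphs on $n$ nodes of degree about $\sqrt n$, where quadratic time is believed to be necessary even if $\omega=2$. The recent refutation of the hyperclique hypothesis breaks this barrier for one family of inputs: graphs made of four layers of edges, all of which are clustered into components of size $\Oh(\sqrt n)$.

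We break it for two further families. First, we count the 4-cycles across four layers with $\Oh(n^{3/2})$ edges in $\Oh(n^{2-\eps})$ time as soon as \emph{any two} layers are clustered. The other two may be arbitrary. Second, we obtain the same bound for every subgraph of the Cayley graph of a symmetric Sidon set. These graphs contain no $K_{2,3}$, and they include the classical $C_4$-free graphs with $\Omega(n^{3/2})$ edges. Both results follow from one algorithm, which evaluates many traces of products of two fixed dense matrices and two varying sparse ones. It also evaluates a quadratic assignment objective of order $b$ at many permutations in amortised $\Oh(b^{2-\eps})$ time each. We do not settle the conjecture for general graphs.
\end{abstract}

\section{Introduction}

Several natural counting problems turn out to be the problem of counting 4-cycles in disguise. Dudek and Gawrychowski~\cite{DG19} proved this for the quartet distance, a standard way of comparing two evolutionary trees: up to polylogarithmic factors, computing it for trees on $m$ leaves is as hard as counting 4-cycles in a graph with $m$ edges. The same holds for counting patterns of length four in a permutation~\cite{DG20}. It is convenient to consider the following layered form of the problem.

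\begin{definition}
A \emph{layered graph} consists of four sets $V_1,V_2,V_3,V_4$ of $n$ nodes each and four \emph{layers} of weighted edges, given by matrices $X$, $Y$, $Z$, $W$ indexed by $V_1\times V_2$, $V_2\times V_3$, $V_3\times V_4$, $V_4\times V_1$. Its \emph{number of 4-cycles} is $\tr(XYZW)$. A layer is \emph{$b$-clustered} if each of its connected components has at most $b$ nodes.
\end{definition}

Four-cycles can be counted in $n^{\omega+o(1)}$ time~\cite{AYZ97} or in $m^{(4\omega-1)/(2\omega+1)+o(1)}$ time~\cite{VWWY15}, where $\omega$ is the exponent of matrix multiplication. In an undirected graph they can be detected in $\Oh(\min\{n^2,m^{4/3}\})$ time~\cite{YZ97,AYZ97}. The two detection bounds meet when the degrees are about $\sqrt n$. Such a graph has $\Theta(n^2)$ paths of length two and $\Theta(n^2)$ pairs of nodes. An algorithm that lists the paths, or writes down the square of the adjacency matrix, therefore takes quadratic time even if $\omega=2$.

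\paragraph{Fine-grained complexity.}
The standard conjecture is that this cannot be avoided.

\begin{conjecture}[Yuster and Zwick~\cite{YZ97}]\label{conj}
Detecting a 4-cycle in an $n$-node graph requires $n^{2-o(1)}$ time.
\end{conjecture}

It implies an $m^{4/3-o(1)}$ lower bound for detection~\cite{DKS17}, and thereby the lower bound for the quartet distance in~\cite{DG19}.

For counting there used to be a second piece of evidence. Take a 4-partite 3-uniform hypergraph with parts of size $\sqrt n$. Create a node for every pair of vertices from cyclically consecutive parts, and join $(x_i,x_{i+1})$ to $(x_{i+1},x_{i+2})$ whenever $\{x_i,x_{i+1},x_{i+2}\}$ is a hyperedge. The 4-cycles of this layered graph are the 4-cliques of the hypergraph, so counting them needs quadratic time under the hyperclique hypothesis~\cite{LVW18}. Shortly after the refutation of the 3SUM and APSP hypotheses~\cite{AV26}, that hypothesis was refuted as well, by Fischer~\cite{F26}, by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW26}, and, in the 3-uniform case, by Chan, Itakura, Ma and Yu~\cite{CIMY26}.

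The graphs covered by these algorithms are very special. An edge of the $i$-th layer does not change $x_{i+1}$, so all four layers are $2\sqrt n$-clustered. This leads to two questions.

\begin{question}\label{q:one}
Can 4-cycles be counted in truly subquadratic time when some of the layers are arbitrary?
\end{question}

\begin{question}\label{q:two}
Are clusters needed at all? Can we beat quadratic time on the algebraic constructions that provide dense $C_4$-free graphs?
\end{question}

\paragraph{Our contribution.}
We answer Question~\ref{q:one} by showing that any two layers may be arbitrary.

\begin{theorem}\label{thm:clustered}
There is $\eps>0$ such that the number of 4-cycles in a layered graph with $m$ edges, at least two of whose layers are $\Oh(\sqrt n)$-clustered, can be computed in $\Oh((n^2+m\sqrt n)/n^{\eps})$ time. For $m=\Oh(n^{3/2})$ this is $\Oh(n^{2-\eps})$.
\end{theorem}

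For Question~\ref{q:two}, let $\Gamma$ be a finite abelian group. A set $S=-S\subseteq\Gamma\setminus\{0\}$ is a \emph{symmetric Sidon set} if any four elements of $S$ (repetitions allowed) that sum to zero split into two pairs that sum to zero. Its Cayley graph joins $v$ to $v+s$ for all $v\in\Gamma$ and $s\in S$. Any two nodes of this graph have at most two common neighbours.

\begin{theorem}\label{thm:sidon}
There is $\eps>0$ such that the 4-cycles in any subgraph of the Cayley graph of a symmetric Sidon set $S\subseteq\Gamma$ can be counted in $\Oh(|\Gamma|^{2-\eps})$ time. Here $S$ is given, the nodes are named by group elements, and a group operation takes constant time.
\end{theorem}

For an example, let $r$ be an odd prime, $\Gamma=\mathbb Z_r^2\times\mathbb Z_5$ and $S=\{\pm(x,x^2,1):x\in\mathbb Z_r\}$. The nodes with last coordinate 0 or 1 induce the classical $C_4$-free graph with $2r^2$ nodes and $r^3$ edges. The whole Cayley graph has $\Theta(|\Gamma|^2)$ 4-cycles, and a subgraph may keep any subset of the edges. By the linear-time relation in~\cite[Section~3.2]{DG19}, the two trees built there from a bipartite subgraph with $m=\Theta(r^3)$ edges have their quartet distance computed in $\Oh(m^{4/3-\Omega(1)})$ time.

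We are not aware of an earlier subquadratic algorithm in the setting of either theorem. Both are derived from the following statement.

\begin{theorem}\label{thm:batch}
For every $\eta>0$ there is $\eps>0$ with the following property. Let $F$ and $G$ be $u\times b$ matrices. Let $\Lambda_1,M_1,\dots,\Lambda_p,M_p$ be $b\times u$ matrices with $m$ nonzero entries in total, and suppose that $p,u\le b^{1/\eta}$. Then all $p$ numbers $\tr(\Lambda_kFM_kG)$ can be computed in time
\[
\Oh\big((pb^2+mb)/b^{\eps}+ub^{1+\eta}\big).
\]
\end{theorem}

In the basic case, a query selects $b$ rows of $F$ and $b$ rows of $G$ and asks for the trace of the product of the two resulting square matrices. We answer it in less amortised time than is needed to read either matrix. Another special case is the computation behind the Mantel permutation test~\cite{M67}, which compares two distance matrices under many relabellings.

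\begin{corollary}\label{cor:mantel}
For every $\eta>0$ there is $\eps>0$ with the following property. Given $b\times b$ matrices $X,Z$ and $p\ge b^{\eta}$ pairs of maps $f_k,g_k\colon[b]\to[b]$, all $p$ sums $\sum_{i,j}X[f_k(i),g_k(j)]\,Z[i,j]$ can be computed in $\Oh(pb^{2-\eps})$ time.
\end{corollary}

These results fall short of refuting Conjecture~\ref{conj}, and they do not improve the worst-case bound for the quartet distance. They show that the conjecture is false on the inputs of Theorem~\ref{thm:sidon}, and that a layered graph with $\Oh(n^{3/2})$ edges needs at least three unclustered layers to be hard. Our exponents $\eps$ are effective but extremely small.

\paragraph{Overview of the methods.}
The proof is a chain of two reductions followed by an algorithm:
\[
\text{4-cycles}\ \xrightarrow{\ \text{Section~\ref{se:cycles}}\ }\ \text{batched traces}\ \xrightarrow{\ \text{Section~\ref{se:traces}}\ }\ \text{sparse products (Section~\ref{se:sparse})}.
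\]
A trace is the inner product of two $b\times b$ tables, and we cannot afford to construct either of them. Instead, we let a small binary code act on the positions of a table by exchanging bits between the row index and the column index, and we construct only the sums over the orbits. The inner product of these smaller tables is the trace plus one error term for every nonzero codeword. In an error term, the exchanged bits of the column index no longer influence which rows of $F$ and $G$ are selected. Both the orbit sums and the error terms thus become products of a sparse matrix and a dense one.

We then need to multiply a sparse matrix by a dense one polynomially faster than the obvious method, however small a power of the dimension the number of entries per row may be. This is the transpose of the problem of computing selected entries of a matrix product, studied by Alman and Vassilevska Williams~\cite{AV26}. Their bound is close to the size of the full product, and our matrices are too sparse for it to help, so we give a separate proof. It routes the entries through a switching network and uses the same code to keep only orbit sums between the stages.

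Exchanging coordinates along codewords is due to Alon, Moitra and Sudakov~\cite{AMS12}, who used it to decompose dense graphs into induced matchings. Multiplying sums and subtracting the cross terms goes back to Pan's trilinear aggregation~\cite{P80}, and the way the cross terms cancel resembles coded caching~\cite{MN14}. When all four layers are clustered, Theorem~\ref{thm:clustered} amounts to the 3-uniform case of~\cite{F26,ALPPW26,CIMY26}, and we claim no novelty for that case.

\section{Preliminaries}

We write $[b]=\{1,\dots,b\}$, use binary logarithms, and denote the entrywise inner product of matrices by $\langle\cdot,\cdot\rangle$. Parameters such as $b$ and $d$ are assumed to exceed a suitable constant.

Weights belong to a fixed field in which arithmetic takes unit time. For integer weights with logarithmically many bits, we run the algorithm for $\mathbb Q$ modulo a prime that exceeds twice the largest possible absolute value of the answer. This is valid because the only non-integer constants come from finitely many fixed matrix multiplication schemes.

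A sparse matrix is given as a list of positions with values. We call the listed entries \emph{nonzeros}, even if some value happens to be zero. Our algorithms branch only on positions, so they construct and evaluate a division-free arithmetic circuit in the values. Randomness is used only to choose balanced labels in Section~\ref{se:sparse}. The output is always correct, and running times are expectations.

Besides Strassen's $\Oh(a^{2.81})$ algorithm for $a\times a$ matrices~\cite{S69}, we use three known facts. The first restates that $\omega(1,1,\kappa)-\kappa\to1$ as $\kappa\to\infty$.

\begin{fact}[Lotti and Romani~\cite{LR83}]\label{f:lr}
For every $\xi>0$ there is an integer $\kappa\ge2$ such that, whenever $d\ge a^{\kappa}$, an $a\times a$ matrix can be multiplied by an $a\times d$ matrix in $\Oh(da^{1+\xi})$ time.
\end{fact}

\begin{fact}[Bene\v{s} network~\cite{B65}]\label{f:benes}
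Divide the bits of the strings in $\{0,1\}^h$ into $\ell$ groups, called digits. Every permutation of $\{0,1\}^h$ is a composition of $2\ell-1$ permutations, the $r$-th of which changes only digit number $\min\{r,2\ell-r\}$. They can be found in $2^hh^{\Oh(1)}$ time.
\end{fact}

\begin{fact}[Baur and Strassen~\cite{BS83}]\label{f:bs}
A division-free circuit computing a polynomial can be converted in linear time into one computing all its first partial derivatives.
\end{fact}

\paragraph{Swaps.}
Let $q=2^L$, and call the elements of $\{0,1\}^L$ \emph{labels}. For $c\in\{0,1\}^L$ and a pair of labels $\pi=(\alpha,\beta)$, the pair $\sw_c(\pi)$ is obtained by exchanging $\alpha_i$ and $\beta_i$ for every $i$ with $c_i=1$. As $\sw_c\circ\sw_{c'}=\sw_{c+c'}$, every binary linear code of length $L$ acts on the $q^2$ pairs.

\begin{lemma}\label{le:code}
In $\Oh(qL^2)$ time we can construct a binary linear code of length $L$ and dimension $\lfloor L/6\rfloor$ in which every nonzero word has weight at least $L/4$. Every subcode $\CC$ of size $s$ has at most $2q^2/s$ orbits on pairs of labels. For every function $\phi$ on pairs and every $\pi$ in an orbit $O$,
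\begin{equation}\label{eq:orbit}
\sum_{c\in\CC}\phi(\sw_c(\pi))=\frac{s}{|O|}\sum_{\pi'\in O}\phi(\pi'),
\end{equation}
where $s/|O|$ is an integer.
\end{lemma}

\begin{proof}
We choose the basis greedily, keeping a table of the words at distance less than $L/4$ from the current code. At most $2^{0.82L}$ words have weight less than $L/4$. Hence, while the dimension is below $L/6$, some word is missing from the table and can be added to the basis.

A nonzero codeword fixes only those pairs that agree on its support, and there are at most $q^2/q^{1/4}$ of them. By Burnside's lemma and $s\le q^{1/6}$, the number of orbits is at most $q^2/s+q^2/q^{1/4}\le 2q^2/s$. Finally, every element of $O$ equals $\sw_c(\pi)$ for exactly $s/|O|$ codewords $c$.
\end{proof}

\section{From Counting 4-Cycles to Batched Traces}\label{se:cycles}

In this section we assume Theorem~\ref{thm:batch} and derive the other results.

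\subsection{Warm-up: Permutation Tests and Sidon Sets}

\begin{proof}[Proof of Corollary~\ref{cor:mantel}]
We may assume that $\eta\le1$. Put $F=X$ and $G=Z^{T}$. Let $\Lambda_k$ have ones at the positions $(i,f_k(i))$, and let $M_k$ have ones at the positions $(g_k(j),j)$. Then $\tr(\Lambda_kFM_kG)$ is the $k$-th sum. We process the queries in batches of $\lceil b^{\eta}\rceil$ and apply Theorem~\ref{thm:batch} with parameter $\eta/2$. A batch takes $\Oh(b^{2+\eta-\eps}+b^{2+\eta/2})$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sidon}]
Let $n=|\Gamma|$ and $b=|S|$, and let $w(v,v')\in\{0,1\}$ indicate the edges of the subgraph. A nonzero element of $\Gamma$ is the sum of at most one unordered pair from $S$, so $b=\Oh(\sqrt n)$.

The four steps of a 4-cycle sum to zero, and no two consecutive steps cancel. They are therefore $s,t,-s,-t$ for some $s,t\in S$ with $t\neq\pm s$. Conversely, such steps always visit four distinct nodes. Consider
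\[
\sum_{v\in\Gamma}\ \sum_{s,t\in S}w(v,v+s)\,w(v+s,v+s+t)\,w(v,v+t)\,w(v+t,v+t+s).
\]
After subtracting the $\Oh(nb)$ terms with $t=\pm s$, this is eight times the number of 4-cycles.

If $b\le n^{1/4}$, we evaluate the sum directly. Otherwise, define the $\Gamma\times S$ matrices $F=G$ by $F[v,t]=w(v,v+t)$. For every $v\in\Gamma$, let $\Lambda_v=M_v$ have the entry $w(v,v+s)$ at position $(s,v+s)$ for each $s\in S$. The inner sum is then $\tr(\Lambda_vFM_vG)$. Theorem~\ref{thm:batch} with $\eta=1/4$, $p=u=n$ and $m\le2nb$ takes $\Oh(nb^{2-\eps}+nb^{5/4})$ time.
\end{proof}

\subsection{Two Opposite Clustered Layers}

The components of a $b$-clustered layer can be packed greedily into $\Oh(n/b)$ \emph{groups} of at most $2b$ nodes each. For opposite layers we can handle clusters of any polynomial size.

\begin{proposition}\label{pr:opposite}
For every $\eta>0$ there is $\eps>0$ with the following property. If $n^{\eta}\le b\le n^{1-\eta}$, the layers $X$ and $Z$ are $b$-clustered, and $Y$ and $W$ have $m$ nonzeros, then $\tr(XYZW)$ can be computed in $\Oh((n^2+mb)/b^{\eps})$ time.
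\end{proposition}

\begin{proof}
After padding, $X$ is block diagonal with a $2b\times2b$ block $X_I$ for each of its groups $I$. Likewise, $Z$ has blocks $Z_J$. Cutting $Y$ and $W$ accordingly gives
\[
\tr(XYZW)=\sum_{I,J}\tr(Y_{IJ}Z_JW_{JI}X_I).
\]
Stack the blocks $Z_J$ vertically to form $F$, and the blocks $X_I$ to form $G$. Let $\Lambda_{IJ}$ consist of $Y_{IJ}$, placed in the columns that correspond to the rows of $Z_J$. Let $M_{IJ}$ consist of $W_{JI}$, placed in the columns that correspond to the rows of $X_I$. The summand is then $\tr(\Lambda_{IJ}FM_{IJ}G)$.

We apply Theorem~\ref{thm:batch} with parameter $\eta/3$, $p=\Oh(n^2/b^2)$ and $u=\Oh(n)$. Its last term is $\Oh(nb^{1+\eta/3})=\Oh(n^{2-2\eta/3})$.
\end{proof}

\subsection{Two Adjacent Clustered Layers}

By symmetry, to prove Theorem~\ref{thm:clustered} it remains to consider the case where $X$ and $Y$ are $\Oh(\sqrt n)$-clustered. Each of them has $\Oh(\sqrt n)$ groups of $\Oh(\sqrt n)$ nodes. The \emph{cell} $(I,J)$ consists of the nodes of $V_2$ that lie both in the group $I$ of $X$ and in the group $J$ of $Y$.

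\paragraph{Grids.}
A \emph{grid} of side $b$ assigns a group $I_i$ of $X$ to every $i\in[b]$ and a group $J_j$ of $Y$ to every $j\in[b]$. Each position $(i,j)$ is either empty or holds a node $v_{ij}$ from the cell $(I_i,J_j)$, and these nodes are distinct. The same group may be assigned several times.

We count the 4-cycles through the nodes of a grid as follows. For $x\in I_i\cap V_1$, $y\in J_j\cap V_3$ and $k\in V_4$, put
\begin{align*}
F[(i,x),j]&=X[x,v_{ij}], & \Lambda_k[i,(i,x)]&=W[k,x],\\
G[(j,y),i]&=Y[v_{ij},y], & M_k[j,(j,y)]&=Z[y,k].
\end{align*}
All other entries, including those for empty positions, are zero. Then
\[
\tr(\Lambda_kFM_kG)=\sum_{i,j}(WX)[k,v_{ij}]\cdot(YZ)[v_{ij},k],
\]
and summing over $k$ gives the required count. This is an instance of Theorem~\ref{thm:batch} with $p=n$ and $u=\Oh(b\sqrt n)$. It remains to partition $V_2$ into grids.

\paragraph{Small cells.}
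A grid of side $\Theta(\sqrt n)$ that uses every group once can take one node from each cell. We pad it with empty groups if necessary. Its matrices $\Lambda_k,M_k$ have at most $m$ nonzeros in total. By Theorem~\ref{thm:batch} with $\eta=1/4$, it is processed in $\Oh((n^2+m\sqrt n)/n^{\eps_1})$ time for some constant $0<\eps_1\le1/4$.

Let $b_0=\lfloor n^{\eps_1/4}\rfloor$. All cells with at most $b_0^2$ nodes are covered by $b_0^2$ such grids, in $\Oh((n^2+m\sqrt n)/n^{\eps_1/2})$ total time.

\paragraph{Large cells.}
We split a cell $(I,J)$ with $\mu>b_0^2$ nodes into at most $2\mu/b_0^2$ grids of side $b_0$, in which all $I_i$ equal $I$ and all $J_j$ equal $J$. There are $\Oh(n/b_0^2)$ such grids, and every group occurs in $\Oh(\sqrt n/b_0^2)$ of them. An edge of $W$ or $Z$ is copied $b_0$ times in each grid that contains its group. Hence all these instances together have $\Oh(m\sqrt n/b_0)$ nonzeros.

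Applying Theorem~\ref{thm:batch} with $\eta=\eps_1/5$ to each of them takes
\[
\Oh\big((n^2+m\sqrt n)/b_0^{\eps_2}+n^{3/2}b_0\big)
\]
total time, for some constant $\eps_2>0$. Together with Proposition~\ref{pr:opposite}, this proves Theorem~\ref{thm:clustered}.

\section{From Batched Traces to Sparse Products}\label{se:traces}

We now prove Theorem~\ref{thm:batch} using the following lemma, whose proof is deferred to Section~\ref{se:sparse}.

\begin{lemma}\label{le:sparse}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $A$ have $r$ rows, $r'$ columns and $e$ nonzeros, where $r,r',e\le b^{1/\eta}$. Let $B$ have $r'$ rows and at least $b^{\eta}$ columns. Then $AB$ can be computed in
$\Oh(eb^{-\delta}+(r+r')b^{\eta})$
time per column of $B$.
\end{lemma}

We may assume that $\eta\le1$ in Theorem~\ref{thm:batch} and, by padding, that $b$ is a power of two. It is enough to compute the \emph{sum} of the $p$ traces. Indeed, we can multiply each $\Lambda_k$ by a new variable and recover the individual traces with Fact~\ref{f:bs}. We write $P_k=\Lambda_kF$ and $Q_k=M_kG$, so the goal is
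\[
\sum_k\sum_{i,j\in[b]}P_k[i,j]\,Q_k[j,i].
\]

\subsection{One Nonzero per Row}

\begin{lemma}\label{le:unit}
If every row of every $\Lambda_k$ and $M_k$ has at most one nonzero, then the sum of the traces can be computed in $\Oh(pb^{2-\eps_0}+ub^{1+\eta/2})$ time, where $0<\eps_0\le\eta/40$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Let row $i$ of $\Lambda_k$ have the value $\lambda_k(i)$ in column $f_k(i)$. Let row $j$ of $M_k$ have the value $\mu_k(j)$ in column $g_k(j)$. An empty row is given the value zero. Thus
\[
P_k[i,j]=\lambda_k(i)\,F[f_k(i),j],\qquad Q_k[j,i]=\mu_k(j)\,G[g_k(j),i].
\]
Put $L=\lfloor\frac12\log b\rfloor$ and $q=2^L$. Write every index in $[b]$ as a pair consisting of a label and an element of $[b/q]$. For a pair of labels $\pi=(\alpha,\beta)$, define the $(b/q)\times(b/q)$ matrices
\[
P_k^{\pi}[x,y]=P_k[(\alpha,x),(\beta,y)],\qquad Q_k^{\pi}[x,y]=Q_k[(\beta,y),(\alpha,x)].
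\]
For a word $c$ of the code from Lemma~\ref{le:code}, let
\[
\Theta_c=\sum_k\sum_{\pi}\big\langle P_k^{\pi},Q_k^{\sw_c(\pi)}\big\rangle .
\]
We want $\Theta_0$. We first show how to compute $\Theta_c$ for any $c\ne0$. Then we choose a subcode $\CC$, compute $\sum_{c\in\CC}\Theta_c$, and subtract.

\medskip\noindent\emph{A nonzero codeword.}
Let $c$ have weight $w\ge L/4$, so that $2^w\ge b^{1/9}$. For this step we split an index differently, as $(v,x)$. Here $v\in\{0,1\}^w$ consists of the bits of its label in the support of $c$, and $x\in[b/2^w]$ consists of all its other bits. Exchanging the first parts of the two indices gives
\begin{align*}
\Theta_c&=\sum_k\sum_{v,v',x,y}P_k[(v,x),(v',y)]\;Q_k[(v,y),(v',x)]\\
&=\sum_k\sum_{v,x,y}\lambda_k(v,x)\,\mu_k(v,y)\sum_{v'}F[f_k(v,x),(v',y)]\;G[g_k(v,y),(v',x)].
\end{align*}
Note that the selected rows of $F$ and $G$ do not depend on $v'$.

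Reshape $F$ and $G$ into $F'[(f,y),v']=F[f,(v',y)]$ and $G'[(g,x),v']=G[g,(v',x)]$. Build a sparse matrix $A$ by adding, for every $(k,v,x,y)$, the value $\lambda_k(v,x)\mu_k(v,y)$ to the entry in row $(g_k(v,y),x)$ and column $(f_k(v,x),y)$. Then $\Theta_c=\langle G',AF'\rangle$.

The matrix $A$ has $ub/2^w$ rows and columns and at most $pb^2/2^w$ nonzeros, and $F'$ has $2^w$ columns. Apply Lemma~\ref{le:sparse} with parameter $\eta/9$. Let $\delta_1$ be the resulting exponent, decreased if necessary so that $\delta_1\le\eta/10$. Including the construction of $A$, we obtain $\Theta_c$ in time
\[
\Oh(pb^{2-\delta_1}+ub^{1+\eta/9}).
\]

\medskip\noindent\emph{The subcode.}
Let $\CC$ be a subcode of dimension $\lfloor\frac12\delta_1\log b\rfloor$, which is at most $\lfloor L/6\rfloor$. Its size is $s=\Theta(b^{\delta_1/2})$. Computing $\Theta_c$ for all nonzero $c\in\CC$ takes $\Oh(pb^{2-\delta_1/2}+ub^{1+\eta/2})$ time.

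\medskip\noindent\emph{The sum over the subcode.}
For an orbit $O$ of $\CC$, let $P_k^O=\sum_{\pi\in O}P_k^{\pi}$ and $Q_k^O=\sum_{\pi\in O}Q_k^{\pi}$. By~\eqref{eq:orbit},
\[
\sum_{c\in\CC}\Theta_c=\sum_k\sum_O\frac{s}{|O|}\big\langle P_k^O,Q_k^O\big\rangle .
\]
There are at most $2q^2/s$ orbits. Given the matrices $P_k^O$ and $Q_k^O$, the right-hand side is therefore evaluated in $\Oh(pb^2/s)$ time. To find them, observe that
\[
P_k^O[x,y]=\sum_{(\alpha,\beta)\in O}\lambda_k(\alpha,x)\,F[f_k(\alpha,x),(\beta,y)].
\]
Thus all the $P_k^O$ form a single product $AF''$, where $F''[(f,\beta),y]=F[f,(\beta,y)]$ has $b/q\ge\sqrt b$ columns. This time $A$ has at most $2pqb/s$ rows $(k,O,x)$ and $uq$ columns $(f,\beta)$. It has at most $pqb$ nonzeros, one for each $(k,\alpha,\beta,x)$.

Apply Lemma~\ref{le:sparse} with parameter $\delta_1/4$, and let $\delta_2$ be the resulting exponent. The product takes time
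\[
\Oh\Big(\frac bq\Big(pqb^{1-\delta_2}+\Big(\frac{pqb}{s}+uq\Big)b^{\delta_1/4}\Big)\Big)
=\Oh\big(pb^{2-\delta_2}+pb^{2-\delta_1/4}+ub^{1+\delta_1/4}\big).
\]
The matrices $Q_k^O$ are obtained symmetrically, with $x$ indexing the columns of the dense factor. The lemma follows with $\eps_0=\min\{\delta_2,\delta_1/4\}$.
\end{proof}

\subsection{Arbitrary Rows}

Let $\theta=\eps_0/8$. Call a row of $\Lambda_k$ or $M_k$ \emph{heavy} if it has more than $b^{2\theta}$ nonzeros, and \emph{light} otherwise.

First consider the terms $P_k[i,j]Q_k[j,i]$ for which row $i$ of $\Lambda_k$ and row $j$ of $M_k$ are both light. After deleting the heavy rows, each matrix is a sum of $\lceil b^{2\theta}\rceil$ matrices with at most one nonzero per row. So $\Oh(b^{4\theta})$ calls to Lemma~\ref{le:unit} give the sum of these terms in $\Oh(pb^{2-\eps_0/2}+ub^{1+\eta})$ time.

There are at most $mb^{1-2\theta}$ other terms, and we evaluate them one by one. To prepare for this, we stack all rows of the matrices $\Lambda_k$ that have more than $b^{\theta}$ nonzeros and multiply them by $F$. We do the same for the matrices $M_k$ and $G$. There are at most $mb^{-\theta}$ such rows. By Lemma~\ref{le:sparse} with parameter $\theta/2$, for some $\delta_3>0$ this takes time
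\[
\Oh(mb^{1-\delta_3}+mb^{1-\theta/2}+ub^{1+\theta/2}).
\]
Now every entry of $P_k$ or $Q_k$ is either stored or is a sum of at most $b^{\theta}$ products. The remaining terms thus take $\Oh(mb^{1-\theta})$ time. This completes the proof of Theorem~\ref{thm:batch}.

\section{Faster Algorithm for Sparse Products}\label{se:sparse}

We deduce Lemma~\ref{le:sparse} from a statement about square matrices of bounded degree.

\begin{proposition}\label{pr:core}
For every integer $j\ge0$ there is $\gamma_j>0$ with the following property. Let $N\le d^{1+j/10}$, let $A$ be an $N\times N$ matrix with $\Oh(d)$ nonzeros in every row and column, and let $B$ be an $N\times d$ matrix. Then $AB$ can be computed in $\Oh(Nd^{2-\gamma_j})$ time.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{le:sparse}]
Let $d=\lceil b^{\eta}\rceil$. Split the rows and the columns of $A$ into pieces with at most $d$ nonzeros, and pad the result to a square matrix of order $N=\Oh(r+r'+e/d)$. Splitting a column copies a row of $B$, and splitting a row means adding up some rows of the product. Both cost $\Oh(N)$ per column of $B$.

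We have $N\le d^{1+j/10}$ for a constant $j$ depending on $\eta$. Processing the columns of $B$ in batches of $d$ costs $\Oh(Nd^{1-\gamma_j})=\Oh(ed^{-\gamma_j}+(r+r')d)$ per column.
\end{proof}

We prove Proposition~\ref{pr:core} by induction on $j$. If $N\le d$, then $\lceil d/N\rceil$ calls to Strassen's algorithm take $\Oh(dN^{1.81})=\Oh(Nd^{1.81})$ time. This settles $j=0$. From now on $j\ge1$ and $N>d$. We put $C=1+j/10$, and let $D\ge d$, with $D=\Oh(d)$, bound the number of nonzeros in a row or column.

We will construct a matrix $\widehat A$ that can be applied quickly and that differs from $A$ by a few matrices with small diagonal blocks.

\subsection{Routing the Entries}

\paragraph{Labels.}
Let $L=\lfloor\frac12\log d\rfloor$ and $q=2^L$. Give every row and every column of $A$ an independent uniformly random label. We require that:
\begin{enumerate}
\item every label is given to at most $2N/q$ rows and at most $2N/q$ columns;
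\item every column has at most $2D/q$ nonzeros in the rows of any one label, and every row has at most $2D/q$ nonzeros in the columns of any one label.
\end{enumerate}
There are $d^{\Oh(1)}$ conditions, and $N/q,D/q\ge\sqrt d$. By the Chernoff bound, all of them hold with probability at least $1/2$. We check them in $\Oh(Nd)$ time and repeat until they hold.

\paragraph{Slots.}
Let $\rho$ and $t$ be the smallest powers of two with $\rho\ge2N/q$ and $t\ge2D/q$. After padding, we name the rows $(\alpha,x)$ and the columns $(\beta,x)$, where $\alpha,\beta$ are labels and $x\in[\rho]$.

A \emph{slot} is a triple $(\alpha,\beta,y)$ with an \emph{address} $y=(x,\tau)\in[\rho]\times[t]$. There are $\nu=q^2\rho t=\Oh(Nd)$ slots. Let $\In$ be the linear map that copies the coordinate $(\beta,x)$ to the slots $(\alpha,\beta,(x,\tau))$ for all $\alpha$ and $\tau$. Let $\Out$ be the linear map whose coordinate $(\alpha,x)$ is the sum of the slots $(\alpha,\beta,(x,\tau))$ over all $\beta$ and $\tau$.

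By the second condition, the nonzero in row $(\alpha,x')$ and column $(\beta,x)$ can be given its own input slot $(\alpha,\beta,(x,\tau))$ and its own output slot $(\alpha,\beta,(x',\tau'))$. Map the former to the latter, with the value of the nonzero as weight. For each $(\alpha,\beta)$, match the unused slots arbitrarily, with weight zero. We obtain
\[
A=\Out\cdot\Pi\cdot\In,
\]
where $\Pi$ is a weighted permutation matrix that preserves the labels of every slot.

\paragraph{Parameters.}
Choose an integer $\lambda$ with $8C/\lambda\le\min\{\gamma_{j-1}/2,\,1/13\}$. Let $\kappa$ be given by Fact~\ref{f:lr} for $\xi=1/(2\lambda+2)$. Put
\[
\sigma=\Big\lfloor\frac{\log d}{\kappa(\lambda+1)}\Big\rfloor,\qquad s=2^{\sigma}.
\]
Then $s=d^{\Omega(1)}$ and $s^{\lambda+1}\le d^{1/\kappa}\le\sqrt d$.

Since $\rho t=\Oh(N)$, an address has at most $2C\log d$ bits. We divide them into $\ell\le4C\log d/(\lambda\sigma)$ digits of at most $\lambda\sigma$ bits each. Applying Fact~\ref{f:benes} separately for each pair of labels gives
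\[
\Pi=\Pi_T\cdots\Pi_1,\qquad T=2\ell-1=\Oh(1).
\]
Every $\Pi_r$ preserves the labels and changes only one digit of the address. The weights are placed in $\Pi_1$. The choice of $\lambda$ ensures that
\begin{equation}\label{eq:terms}
(T+1)\sigma\le\frac{8C}{\lambda}\log d\le\min\Big\{\frac{\gamma_{j-1}}2\log d,\ \lfloor L/6\rfloor\Big\}.
\end{equation}

\paragraph{The modified matrix.}
By~\eqref{eq:terms}, the code of Lemma~\ref{le:code} contains a direct sum $\CC_0\oplus\dots\oplus\CC_T$ of subcodes of dimension $\sigma$. Let $S_c$ be the permutation of the slots that applies $\sw_c$ to the labels and preserves the address. Define
\[
E_r=\sum_{c\in\CC_r}S_c,\qquad
\widehat A=\Out\cdot E_T\,\Pi_T\,E_{T-1}\cdots E_1\,\Pi_1\,E_0\cdot\In .
\]

\subsection{Applying the Modified Matrix}

\begin{lemma}\label{le:hat}
The product $\widehat AB$ can be computed in $\Oh(Nd^2/\sqrt s)$ time.
\end{lemma}

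\begin{proof}
By~\eqref{eq:orbit} we have $E_r=U_rR_r$. Here $R_r$ sums the slots over each orbit of $\CC_r$, separately for each address. The map $U_r$ copies the value of an orbit $O$ back to its slots and multiplies it by $s/|O|$. The space between the two maps has dimension at most $2\nu/s$. We use the factorisation
\[
\widehat A=(\Out\,U_T)\,(R_T\Pi_TU_{T-1})\cdots(R_1\Pi_1U_0)\,(R_0\,\In)
\]
and apply the parenthesised factors one at a time.

The output of $R_0\,\In$ at the address $(x,\tau)$ does not depend on $\tau$. We compute it once for each orbit and each $x$, and then copy it. This takes $\Oh(q^2\rho+\nu/s)=\Oh(Nd/s)$ time per column of $B$, because $q^2\rho=\Oh(N\sqrt d)$ and $s\le\sqrt d$. For $\Out\,U_T$ we first sum over $\tau$ and then distribute, at the same cost.

Now consider $R_r\Pi_rU_{r-1}$. Suppose that the digit changed by $\Pi_r$ takes $g\le s^{\lambda}$ values. This factor preserves all the other digits. It also preserves the orbit of the labels under $\CC_{r-1}\oplus\CC_r$, a subcode of size $s^2$. Hence it is block diagonal, and by Lemma~\ref{le:code} it has at most
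\[
\frac{2q^2}{s^2}\cdot\frac{\rho t}{g}=\frac{2\nu}{s^2g}
\]
blocks. An orbit of $\CC_{r-1}\oplus\CC_r$ contains at most $s$ orbits of either summand, so each block fits into an $sg\times sg$ matrix. Writing down all the blocks takes $\Oh(\nu g)$ time, which is within the claimed bound.

We have $(sg)^{\kappa}\le d$ and $(sg)^{\xi}\le\sqrt s$. By Fact~\ref{f:lr}, a block can be applied to $d$ columns in $\Oh(d\cdot sg\cdot\sqrt s)$ time. All the blocks together take $\Oh(d\nu/\sqrt s)=\Oh(Nd^2/\sqrt s)$ time, and there are $\Oh(1)$ factors.
\end{proof}

\subsection{Subtracting the Error}

Expanding the sums $E_r$ writes $\widehat A$ as a sum of $s^{T+1}$ matrices
\[
A_{c_0,\dots,c_T}=\Out\cdot S_{c_T}\Pi_T\cdots S_{c_1}\Pi_1S_{c_0}\cdot\In,\qquad c_r\in\CC_r .
\]
The term with $c_0=\dots=c_T=0$ is $A$.

\begin{lemma}\label{le:error}
Every other term can be multiplied by $B$ in $\Oh(Nd^{2-\gamma_{j-1}})$ time.
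\end{lemma}

\begin{proof}
The sum of the subcodes is direct, so $c=c_0+\dots+c_T$ is nonzero and has weight at least $L/4$. The matrix between $\Out$ and $\In$ is a weighted permutation of the slots, and it takes the labels $(\alpha,\beta)$ to $(\alpha',\beta')=\sw_c(\alpha,\beta)$. A value that enters from a column with label $\beta$ therefore leaves at a row with a label $\alpha'$ that agrees with $\beta$ on the support of $c$.

Fix $\lceil L/4\rceil$ positions in that support, and group the rows and the columns by the bits of their labels at these positions. The term is block diagonal with respect to this grouping. Its square blocks have total order $q\rho\le4N$, and each has order at most
\[
\frac{4N}{q^{1/4}}\le\frac{N}{d^{1/10}}\le d^{1+(j-1)/10}.
\]
Every row and every column is attached to $qt\le4D$ slots, so it has $\Oh(d)$ nonzeros. We list the nonzeros by following each slot through the $\Oh(1)$ permutations, and merge repeated positions. Then we apply the induction hypothesis to each block.
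\end{proof}

By~\eqref{eq:terms} there are at most $d^{\gamma_{j-1}/2}$ terms. Subtracting the products of Lemma~\ref{le:error} from the product of Lemma~\ref{le:hat} gives $AB$ in time
\[
\Oh\big(Nd^2/\sqrt s+Nd^{2-\gamma_{j-1}/2}\big).
\]
Proposition~\ref{pr:core} follows with $\gamma_j=\min\{\gamma_{j-1}/2,\ 1/(2\kappa(\lambda+1))\}$. This completes the proofs of Lemma~\ref{le:sparse} and of Theorems~\ref{thm:clustered}, \ref{thm:sidon} and~\ref{thm:batch}.

\end{document}
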